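# Full Reflection at Large Cardinals: A Fixed Point Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a simpler proof of the theorem of Gitik and Witzany that Full Reflection can be forced at a measurable, strong or supercompact cardinal without strengthening the large cardinal hypothesis. A universal club shooting forcing is thinned out until it stops changing. The stages of the thinning give Full Reflection, and the fixed point gives the master conditions.

## 1. Introduction

Jech and Shelah [JS93] showed that Full Reflection at an $n$-Mahlo cardinal has the consistency strength of a $\Pi^1_n$-indescribable cardinal. Jech and Witzany [JW94] forced it at a measurable cardinal, starting from a coherent sequence of measures with a repeat point. Gitik and Witzany [GW96] then showed that one measure suffices, and that the axiom also costs nothing extra at strong and supercompact cardinals. This note gives a simpler proof of their theorem.

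We recall the definitions. Let $\lambda$ be regular and uncountable. Write $\mathrm{Reg}$ for the set of uncountable regular cardinals below $\lambda$, and $\mathrm{Sing}$ for the set of singular limit ordinals below $\lambda$. The *trace* of $S\subseteq\lambda$ is
$$\mathrm{Tr}(S)=\{\alpha<\lambda:\ \operatorname{cf}\alpha>\omega\text{ and }S\cap\alpha\text{ is stationary in }\alpha\}.$$
For stationary $S$ and $T$, write $S<T$ if $T\setminus\mathrm{Tr}(S)$ is nonstationary. This relation is well-founded [J84]. The *order* of a stationary set $S$ is $o(S)=-1$ if $S\cap\mathrm{Sing}$ is stationary, and otherwise
$$o(S)=\sup\{o(T)+1:\ T\subseteq\mathrm{Reg}\text{ is stationary and }T<S\}.$$

**Axiom of Full Reflection at $\lambda$.** *If $S\subseteq\lambda$ and $T\subseteq\mathrm{Reg}$ are stationary and $o(S)<o(T)$, then $S<T$.*

A cardinal $\kappa$ is *$\gamma$-strong* if it is the critical point of some $j:V\to M$ with $V_{\kappa+\gamma}\subseteq M$ and $\gamma<j(\kappa)$.

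**Theorem** (Gitik–Witzany). *Suppose that GCH holds and that $\kappa$ is*

*(i) measurable, or*

*(ii) of Mitchell order $\kappa^{++}$, or*

*(iii) $n$-strong, or*

*(iv) strong, or*

*(v) $\kappa^{+n}$-supercompact, or*

*(vi) supercompact.*

*Then there is a model of ZFC + GCH in which $\kappa$ keeps that property and Full Reflection holds at every regular uncountable $\lambda\le\kappa$.*

The proof in [GW96] chooses a maximal sequence of filter systems, each of which assigns filters coherently to a family of club shooting iterations. To lift an embedding $j$, it derives one more system from $j$, verifies its coherence and reflection properties, and approximates it inside the target model to contradict maximality. Case (ii) is taken from [JW94].

None of those steps is needed here. We kill the stationarity of every subset of $\mathrm{Reg}$, and then repeatedly discard the clubs that have no justification. A justification for killing $X$ is a single set whose stationarity is reflected incorrectly at every point of $X$. Once nothing more can be discarded, the critical point of $j$, which reflects stationarity correctly, avoids $j(X)$ for every $X$ that is still killed. The forcing does not depend on $j$, and one lifting lemma gives all six cases.

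Several ingredients are borrowed.

- The Easton iteration of club shooting, the use of many copies of each iterand, and Lemma 2 come from [JS93] and [JW94].
- Ranking stationary sets by a hierarchy that must stabilize is the idea of [GW96]. The two alternatives in our definition of a witness correspond to the requirements on traces made there.
- Coordinates with restricted memory are a device of Shelah; see [Sh00].
- The generic filters in Lemma 5 are built with Magidor's partial master conditions [M79] and with Zapletal's argument from [GW96, Lemma 5].

The new ingredient is the thinning operation, with its use in Lemma 4 and in the Claim of Lemma 5.

## 2. Proof of the theorem

No result of [JS93], [JW94] or [GW96] is assumed. We use the basic theory of Easton iterations and lifted embeddings, as in [C10]. A poset is *$\gamma$-closed* if its descending sequences of length at most $\gamma$ have lower bounds.

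The forcing $P_{\kappa+1}$ will be an Easton support iteration that uses a poset $Q_\lambda$ at each Mahlo $\lambda\le\kappa$ and is trivial elsewhere. To define $Q_\lambda$, work in a model $W$ in which $\lambda$ is inaccessible and $2^\lambda=\lambda^+$. Call a set *small* if it has size at most $\lambda$.

We define terms and conditions by a simultaneous recursion of length $\lambda^+$. At each stage, admit as *terms* all triples $t=(d_t,\dot X_t,\xi_t)$ such that:

- $d_t$ is a small set of earlier terms that is *closed*, meaning that $d_s\subseteq d_t$ for all $s\in d_t$;
- $\dot X_t\subseteq\mathrm{Reg}\times Q(d_t)$, regarded as a $Q(d_t)$-name for a set $X_t\subseteq \mathrm{Reg}$;
- $\xi_t<\lambda^+$ is a *tag*, which serves only to provide many copies.

For a closed set $D$ of terms, $Q(D)$ consists of the functions $p$ with $\operatorname{dom}p\subseteq D$ and $|\operatorname{dom}p|<\lambda$ such that, for each $t\in\operatorname{dom}p$, the value $p(t)$ is a nonempty closed bounded subset of $\lambda$ and
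$$p\restriction d_t\ \Vdash_{Q(d_t)}\ p(t)\cap\dot X_t=\emptyset .\tag{1}$$
We put $q\le p$ if $\operatorname{dom}q\supseteq\operatorname{dom}p$ and $q(t)$ end-extends $p(t)$ for all $t\in\operatorname{dom}p$.

Let $\mathcal T$ be the set of all terms, and let $Q=Q(\mathcal T)$. If $d$ is small then so is $Q(d)$. Hence $\mathcal T$ and $Q$ are subsets of $\mathcal H(\lambda^+)$ and have size $\lambda^+$.

**Lemma 1.** *Let $D$ be closed.*

*(a) Two conditions in $Q(D)$ are compatible iff, at each common coordinate, one value end-extends the other.*

*(b) $Q(D)$ is $\lambda^+$-c.c. It is a complete subforcing of $Q$, with projection $p\mapsto p\restriction D$.*

*(c) For infinite $\gamma<\lambda$, the conditions with $\max p(t)>\gamma$ for all $t\in\operatorname{dom}p$ form a dense $\gamma$-closed subset of $Q(D)$. Lower bounds are obtained by taking the closure of the union at each coordinate.*

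*Proof.* Let $u$ satisfy the definition of a condition, except possibly (1). Suppose that every regular cardinal in any $u(t)$ belongs to $p(t)$ for some condition $p$ that $u$ extends. Then $u$ is a condition. Indeed, by induction on $t$, the function $u\restriction d_t$ is a condition, and it extends $p\restriction d_t$ for each such $p$. This gives (1).

For (a), apply this remark to the coordinatewise union. Part (b) follows from (a) and the $\Delta$-system lemma. For density in (c), add a large successor ordinal to each $p(t)$. For closure, note that a point added in closing a union is above $\gamma$ and has cofinality at most $\gamma$, so it is singular. ∎

Let $H$ be $Q$-generic over $W$, and put $W(D)=W[H\cap Q(D)]$. For $t\in D$, the set $C_t=\bigcup_{p\in H}p(t)$ is a club in $W(D)$ disjoint from $X_t$. By Lemma 1(a), a condition $p$ belongs to $H$ iff each $p(t)$ is an initial segment of $C_t$.

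No sequences of ordinals of length less than $\lambda$ are added, so all these models agree on $\mathrm{Reg}$ and on traces. By the chain condition, each subset of $\lambda$ in $W(D)$ lies in $W(d)$ for some small closed $d\subseteq D$.

**Lemma 2.** *If $S\subseteq\mathrm{Sing}$ is stationary in $W(D)$, then it is stationary in $W[H]$.*

*Proof.* Work in $W(D)$. By Fodor's lemma we may assume that all points of $S$ have the same cofinality $\mu$. The model $W[H]$ is an extension by the quotient $\{p\in Q:p\restriction D\in H\}$. The conditions in the quotient with all maxima above $\mu$ form a dense set $R$. It is $\mu$-closed: a descending $\mu$-sequence lies in $W$, and its lower bound from Lemma 1(c) is in the quotient because each $C_t$ is closed.

Let $q\in R$, and let $\dot C$ name a club. As $\lambda$ is inaccessible, there is an elementary submodel $N$ of a large $\mathcal H(\chi)$ that contains $q,R,\dot C$, is closed under sequences of length less than $\mu$, and has $N\cap\lambda=\alpha\in S$. Build a descending $\mu$-sequence in $R\cap N$, starting from $q$, that forces cofinally many ordinals below $\alpha$ into $\dot C$. Any lower bound forces $\alpha\in\dot C$. ∎

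Given a permutation $\sigma_{d,\dot X}$ of $\lambda^+$ for each pair $(d,\dot X)$, the recursion
$$\pi(d,\dot X,\xi)=(\pi''d,\ \pi\dot X,\ \sigma_{d,\dot X}(\xi))$$
defines a permutation of $\mathcal T$ and an automorphism of $Q$. Here $\pi p=p\circ\pi^{-1}$ for conditions, and $\pi$ acts on names in the induced way. Call a closed set $D$ *invariant* if $\pi''D=D$ for all such $\pi$. In that case $H$ and $\pi''H$ give the same model $W(D)$.

**Lemma 3.** *Let $D$ be invariant, let $d\subseteq D$ be small and closed, and let $\dot S$ be a $Q(d)$-name for a subset of $\lambda$. If $p\in Q$ decides whether $\dot S$ is stationary in $W(D)$, then so does $p\restriction d$.*

*Proof.* Let $q\le p\restriction d$, and let $a$ be the small set of tags of terms in $d\cup\operatorname{dom}p\cup\operatorname{dom}q$. Choose each $\sigma_{e,\dot X}$ to fix those $\xi$ with $(e,\dot X,\xi)\in d$ and to send all other members of $a$ outside $a$.

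By induction, $\pi$ fixes $d$ pointwise. So $\pi\dot S=\dot S$, and $\pi p$ makes the same decision as $p$. Moreover $\pi p$ agrees with $p$ on $d$, and its other coordinates lie outside $\operatorname{dom}q$. By Lemma 1(a), $\pi p$ is compatible with $q$. Thus $q$ cannot make the opposite decision. ∎

We now define the thinning operation. Let $D$ be closed. A set $S\subseteq\lambda$ in $W(D)$ is a *$D$-witness* for $X\subseteq\mathrm{Reg}$ if either

- $S$ is stationary in $W(D)$ and $X\cap\mathrm{Tr}(S)=\emptyset$, or
- $S$ is nonstationary in $W(D)$ and $X\subseteq\mathrm{Tr}(S)$.

In $W$, define increasing closed sets $E_i\subseteq D$ as follows. Start with $E_0=\emptyset$ and take unions at limits. Let $E_{i+1}$ consist of those $t\in D$ with $d_t\subseteq E_i$ for which one of the following is forced by $Q$:

**(K1)** $X_t$ is nonstationary in $W(E_i)$;

**(K2)** $X_t$ has a $D$-witness that belongs to $W(d_t)$.

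Let $D'$ be the eventual value of the $E_i$. If $D$ is invariant, then by induction so is each $E_i$, and hence so is $D'$. Put
$$D_0=\mathcal T,\qquad D_{\delta+1}=D_\delta',\qquad D_\delta=\bigcap_{\gamma<\delta}D_\gamma\quad(\delta\text{ limit}).$$
These invariant sets decrease, so there is a least $\Theta$ with $D_\Theta'=D_\Theta$. We define
$$Q_\lambda=Q(D_\Theta).$$

**Lemma 4.** *$Q_\lambda$ forces Full Reflection at $\lambda$.*

*Proof.* Write $W_\delta=W(D_\delta)$. These models decrease, and we must prove Full Reflection in $W_\Theta$. First observe:
$$\text{if }d_t\subseteq D_\delta\text{ and }X_t\text{ is forced to be nonstationary in }W_\delta,\text{ then }t\in D_\delta.\tag{2}$$
Indeed, by induction $t\in D_\gamma$ for all $\gamma<\delta$. This suffices unless $\delta$ is a successor, and then (K1) applies.

For $S$ stationary in $W_\Theta$, let $r(S)$ be the least $\delta$ such that $S$ is stationary in $W_\delta$.

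**Claim.** *In $W_\Theta$, if $S\subseteq\lambda$ and $T\subseteq\mathrm{Reg}$ are stationary, then $S<T$ iff $r(S)<r(T)$.*

*Proof.* Take $Q(d)$-names for $S$ and $T$, where $d\subseteq D_\Theta$ is small and closed. Take $p\in H$ forcing $r(S)=\rho$ and $r(T)=\tau$. By Lemma 3 we may assume that $p\in Q(d)$.

Suppose $\rho<\tau$. Let $t$ be a term with $d_t=d$ whose name denotes $T\setminus\mathrm{Tr}(S)$ if $p$ is in the generic filter, and $\emptyset$ otherwise. Then $X_t$ is forced to be nonstationary in $W_\rho$, so $t\in D_\rho$ by (2). For every $\delta\ge\rho$, the set $S$ is forced to be a $D_\delta$-witness for $X_t$. By (K2) and induction, $t\in D_\Theta$. Hence $S<T$.

Suppose $\tau\le\rho$. Define $t$ in the same way from $T\cap\mathrm{Tr}(S)$. For every $\delta<\rho$, the set $S$ is forced to be a $D_\delta$-witness for $X_t$. By (K2) and induction, $t\in D_\rho\subseteq D_\tau$. So in $W_\tau$ the set $T\cap\mathrm{Tr}(S)$ is nonstationary, while $T$ is stationary. Thus $T\setminus\mathrm{Tr}(S)$ is stationary in $W_\tau$, and hence in $W_\Theta$. ∎

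Now let $S$ and $T$ be as in the Claim, with $o(S)<o(T)$. Since $\mathrm{Reg}$ is nonstationary in $W_0$, we have $r(T)>0$. If $S\cap\mathrm{Sing}$ is stationary, then $r(S)=0$ by Lemma 2, so $S<T$.

Otherwise we may assume $S\subseteq\mathrm{Reg}$. If $r(T)\le r(S)$, then by the Claim every $T'<T$ also satisfies $T'<S$. This gives $o(T)\le o(S)$, a contradiction. So $r(S)<r(T)$, and again $S<T$. ∎

Let $V$ satisfy GCH, and form $P_{\kappa+1}$ with $Q_\lambda$ computed in the extension by $P_\lambda$. By Lemma 1, the standard analysis of Easton iterations gives the following facts.

- For Mahlo $\lambda$, the poset $P_\lambda$ is $\lambda$-c.c. and has size $\lambda$. So its extension satisfies our assumptions on $W$.
- The iteration above stage $\lambda$ has a dense $\nu$-closed subset whenever $(\lambda,\nu]$ contains no Mahlo cardinal.
- Cofinalities and GCH are preserved.

In particular, no subsets of $\lambda$ are added after stage $\lambda$. By Lemma 4, Full Reflection holds in the final model at each $\lambda\le\kappa$ that is Mahlo in $V$. At the other regular cardinals it is vacuous.

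It remains to preserve the large cardinal properties. From now on, let $G*H$ be generic for $P_\kappa*Q_\kappa$ over $V$.

**Lemma 5.** *Let $j:V\to M$ have critical point $\kappa$, and let $\kappa\le\mu\le\nu$ be cardinals such that:*

*(a) $M$ is closed under $\mu$-sequences;*

*(b) $M=\{j(f)(a): f:I\to V,\ a\in A\}$, where $|I|=\mu$, $A\in M$, $A\subseteq j(I)$ and $|A|^M\le\nu$;*

*(c) $M$ has no Mahlo cardinal in $(\kappa,\nu]$.*

*Then, in $V[G*H]$, the embedding extends to $j:V[G*H]\to M[G^**H^*]$. The target model includes $M[G*H]$ and has the same subsets of $\nu$.*

*Proof.* Put $W=V[G]$. The models $W$ and $M[G]$ have the same $\mathcal H(\kappa^+)$. So they have the same terms, conditions, antichains and names for subsets of $\kappa$. They therefore agree on (K1) and (K2), and by induction on every $D_\delta$. Thus they compute the same $Q_\kappa$, and $j(P_\kappa)$ factors as $P_\kappa*Q_\kappa*R$.

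By hypothesis (c), $\nu<j(\kappa)$ and $R$ has a dense $\nu$-closed subset in $M[G*H]$. By hypothesis (a) and the chain conditions, $M[G*H]$ is closed under $\mu$-sequences in $V[G*H]$. The same then holds for its generic extensions inside $V[G*H]$.

Each maximal antichain of $R$, and later of $j(Q_\kappa)$, has hereditary size at most $j(\kappa)$, so it has a name in $j(\mathcal H(\kappa^+))$. By hypothesis (b) and GCH, that set is covered by the $\mu^+$ sets
$$\{j(f)(a):a\in A\},\qquad f:I\to\mathcal H(\kappa^+).$$
Hence the maximal antichains fall into $\mu^+$ *batches*. Each batch belongs to the relevant extension of $M$ and has size at most $\nu$ there.

In $V[G*H]$, build a descending $\mu^+$-sequence in the dense $\nu$-closed subset of $R$, meeting all antichains of one batch at each successor step. Limit steps are possible because proper initial segments of the sequence lie in $M[G*H]$. We obtain a $j(P_\kappa)$-generic $G^*$ over $M$ extending $G*H$, and $j$ extends to $j:W\to M[G^*]$.

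Write $D=D_\Theta$, so that $D'=D$ and $W(D)=V[G*H]$. Define a function $m$ on $j''D$ by
$$m(j(t))=C_t\cup\{\kappa\}.$$
For small closed $e\subseteq D$, put $m_e=m\restriction j(e)$. This function has domain $j''e$ and belongs to $M[G^*]$.

**Claim.** *For every $t\in D$, the function $m_{d_t}$ is a condition and forces $m(j(t))\cap j(\dot X_t)=\emptyset$.*

*Proof.* Since $D=D'$, we can use induction on the $i$ with $t\in E_{i+1}\setminus E_i$. Choose a small closed $e$ with $d_t\subseteq e\subseteq E_i$ such that $W(e)$ contains either a club $C$ disjoint from $X_t$ or a $D$-witness $S$ for $X_t$.

By the induction hypothesis, $m_e$ satisfies (1) at every coordinate. So it is a condition, and so is $m_{d_t}$. Also $m_e\le j(p)$ for all $p\in H\cap Q(e)$. Let $F$ be any $j(Q(e))$-generic filter over $M[G^*]$ that contains $m_e$. Then $j$ extends to
$$j:W(e)\to M[G^*][F].$$
The set $j(X_t)\cap\kappa=X_t$ is disjoint from $C_t$. We check that $\kappa\notin j(X_t)$.

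In the case of a club $C$, this holds because $\kappa\in j(C)$. In the case of a witness $S$, note that $M[G^*][F]$ and $W(D)$ have the same subsets of $\kappa$. Since $j(S)\cap\kappa=S$,
$$\kappa\in j(\mathrm{Tr}(S))\iff S\text{ is stationary in }W(D).$$
Either alternative in the definition of a witness now gives $\kappa\notin j(X_t)$.

So $m_e$ forces $m(j(t))\cap j(\dot X_t)=\emptyset$. As $j(\dot X_t)$ is a $j(Q(d_t))$-name, the projection $m_{d_t}$ forces this too. ∎

It follows that every $x\subseteq j(D)$ of size at most $j(\kappa)$ in $M[G^*]$ is contained in a closed set $e^*\subseteq j(D)$ of $M[G^*]$ for which $m\restriction e^*$ is a condition. There are two cases.

- If $\mu>\kappa$, then $m$ belongs to $M[G^*]$ and has size less than $j(\kappa)$ there. Take $e^*=j(D)$.
- If $\mu=\kappa$, write $x=j(f)(a)$, where $f\in W$ maps $I$ to small subsets of $D$. Take $e^*=j(e)$, where $e\subseteq D$ is a small closed set containing $\bigcup\operatorname{ran}f$.

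Call $q\in j(Q_\kappa)$ *good* if, for every $s\in\operatorname{dom}q$, we have $\max q(s)>\nu$, and $q(s)$ end-extends $m(s)$ whenever $s\in\operatorname{dom}m$.

Given a good $q$ and a batch, choose $e^*$ as above, containing the domains of $q$ and of all members of the antichains in the batch. By Lemma 1(a), $q$ and $m\restriction e^*$ have a common extension in $Q(e^*)$. By Lemma 1(c), there is a further extension in $Q(e^*)$ that has all maxima above $\nu$ and lies below a member of each antichain in the batch. This extension is good. The lower bounds of Lemma 1(c) also preserve goodness.

Starting from the empty condition, we thus obtain a descending $\mu^+$-sequence of good conditions that generates a generic filter $H^*$ over $M[G^*]$. If $p\in H$, then $j(p)$ is compatible with every good condition by Lemma 1(a), so $j(p)\in H^*$. Hence $j$ extends to $V[G*H]$. Finally, neither $R$ nor $j(Q_\kappa)$ adds subsets of $\nu$. ∎

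We now go through the cases of the theorem. In cases (iv) and (vi), if there is an inaccessible cardinal above $\kappa$, first replace $V$ by $V_\iota$ for the least such $\iota$. This preserves the hypotheses, so in these two cases we may assume that there is none.

*Cases (i), (v) and (vi).* For (i), apply Lemma 5 to the ultrapower by a normal measure, with $I=\mu=\kappa$, $A=\{\kappa\}$ and $\nu=\kappa^+$.

For the other two, let $\mu\ge\kappa$ be regular, with no inaccessible in $(\kappa,\mu]$, and let $j$ be the ultrapower by a normal fine measure on $I=\mathcal P_\kappa(\mu)$. Lemma 5 applies with $A=\{j''\mu\}$ and $\nu=\mu$. In $V[G*H]$, the set $\{Y\subseteq\mathcal P_\kappa(\mu):j''\mu\in j(Y)\}$ is a normal fine measure. So $\kappa$ remains $\mu$-supercompact.

*Cases (iii) and (iv).* It suffices to preserve $(\beta+1)$-strongness when there is no inaccessible in $(\kappa,\theta]$, where $\theta=\kappa^{+\beta}$. Under GCH we have $|V_{\kappa+\beta}|=\theta$, so an inner model includes $V_{\kappa+\beta+1}$ iff it includes $\mathcal H(\theta^+)$.

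Let $j:V\to M$ witness $(\beta+1)$-strongness, and put $I=V_\kappa$ and $A=\mathcal H(\theta^+)$. Since $A$ is closed under pairs, the class $\{j(f)(a):f:I\to V,\ a\in A\}$ is an elementary submodel of $M$, and it includes the transitive set $A$. Replace $M$ by its transitive collapse. The new $M$ is closed under $\kappa$-sequences because $A$ is. So Lemma 5 applies with $\mu=\kappa$ and $\nu=\theta^+$.

By the chain conditions, each subset of $\theta$ in $V[G*H]$ has a name in $\mathcal H(\theta^+)\subseteq M$. The target of the lifted embedding therefore includes the $\mathcal H(\theta^+)$ of $V[G*H]$. As cardinals and GCH are preserved, $\kappa$ remains $(\beta+1)$-strong.

*Case (ii).* Recall that the Mitchell rank of a normal measure on $\lambda$ equals the Mitchell order of $\lambda$ in its ultrapower, and that the Mitchell order of $\lambda$ is at most $(2^\lambda)^+$ [J03, Chapter 19]. It therefore suffices to show, by induction on Mahlo $\lambda\le\kappa$, that $P_{\lambda+1}$ does not lower the Mitchell order of $\lambda$.

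Let $U$ be a normal measure on $\lambda$ of rank $\eta$, with ultrapower $j:V\to M$, and let $G*H$ now be $P_{\lambda+1}$-generic. By elementarity, the induction hypothesis holds in $M$ below $j(\lambda)$, and in particular at $\lambda$. So $\lambda$ has Mitchell order at least $\eta$ in $M[G*H]$.

Lift $j$ as in case (i), with $\lambda$ in place of $\kappa$. Every element of the target has the form $j(f)(\lambda)$, so the target is the ultrapower of $V[G*H]$ by a normal measure $U^*$. It has the same subsets of $\lambda^+=2^\lambda$ as $M[G*H]$. Hence it has the same normal measures on $\lambda$, with the same Mitchell ordering. Thus $U^*$ has rank at least $\eta$. This completes the induction and the proof of the theorem. ∎

## References

[C10] J. Cummings, *Iterated forcing and elementary embeddings*, in Handbook of Set Theory, Springer, 2010.

[GW96] M. Gitik and J. Witzany, *Consistency strength of the axiom of full reflection at large cardinals*, Israel J. Math. 93 (1996); arXiv:math/9404205.

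[J84] T. Jech, *Stationary subsets of inaccessible cardinals*, Contemp. Math. 31 (1984).

[J03] T. Jech, *Set Theory*, third edition, Springer, 2003.

[JS93] T. Jech and S. Shelah, *Full reflection of stationary sets at regular cardinals*, Amer. J. Math. 115 (1993); arXiv:math/9204218.

[JW94] T. Jech and J. Witzany, *Full reflection at a measurable cardinal*, J. Symbolic Logic 59 (1994); arXiv:math/9302202.

[M79] M. Magidor, *On the existence of nonregular ultrafilters and the cardinality of ultrapowers*, Trans. Amer. Math. Soc. 249 (1979).

[Sh00] S. Shelah, *Covering of the null ideal may have countable cofinality*, Fund. Math. 166 (2000).
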